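\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Weak constant density and uniform rectifiability]
{A short proof that weak constant density implies uniform rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Tolsa's theorem that an $n$-dimensional Ahlfors-David regular measure
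in $\R^d$ with the weak constant density condition is uniformly rectifiable, for all $0<n<d$.
The original argument uses Riesz transforms, a decomposition into trees, and Preiss' theorem on
uniform measures which are flat at infinity. Here the first two are not needed, and the third is
proved from scratch, in the form required, by a Taylor expansion and Bessel's inequality.
The fact that uniform measures have big pieces of Lipschitz graphs is also recovered.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<n<d$ be integers. A non-zero Borel measure $\sigma$ in $\R^d$ is called $n$-uniform when,
for a fixed $c_0>0$, every open ball $B(x,r)$ with $x\in\supp\sigma$ has measure $c_0\,r^n$.
The obvious examples are the flat measures, that is, the multiples of Lebesgue measure on an
$n$-plane. Preiss \cite{Pr} showed that there are no others for $n\leq2$. For $n\geq3$ there are
others, such as the area measure on the cone $x_4^2=x_1^2+x_2^2+x_3^2$, and Kowalski and Preiss
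\cite{KoP} found all of them in the case $n=d-1$. No classification is available in general.
In applications its place is taken by a rigidity theorem from \cite{Pr}: an $n$-uniform measure
which is close enough to a plane at large scales is flat.

One such application concerns quantitative rectifiability. A measure $\mu\neq0$ with support $E$ is
Ahlfors-David regular (AD-regular) with constant $c_1$ if
$$c_1^{-1}r^n\leq\mu(B(x,r))\leq c_1r^n\qquad\mbox{for $x\in E$, $r>0$.}$$
Following David and Semmes, we call such a measure uniformly rectifiable if there are $\theta,M>0$
such that each of these balls $B(x,r)$ meets, in a set of measure at least $\theta r^n$, the image
of a ball of radius $r$ in $\R^n$ under an $M$-Lipschitz map. If rotated graphs of $M$-Lipschitz
maps $\R^n\to\R^{d-n}$ can be used instead of these images, $\mu$ has big pieces of Lipschitz
graphs.

For $c_1',\ve>0$, let $G(c_1',\ve)$ consist of the pairs $(x,r)\in E\times(0,\infty)$ admitting a
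measure $\sigma$ with support $E$, AD-regular with constant $c_1'$, such that
$$|\sigma(B(y,t))-t^n|\leq\ve\,r^n\qquad\mbox{for $y\in E\cap B(x,r)$, $0<t<r$.}$$
The weak constant density condition (WCD) asks that, for some $c_1'$ and all $\ve>0$,
\begin{equation}\label{eqwcd}
\int_0^R\!\int_{B(x,R)}\chi_{G(c_1',\ve)^c}(y,r)\,d\mu(y)\,\frac{dr}r\leq C(\ve)\,R^n
\qquad\mbox{for $x\in E$, $R>0$.}
\end{equation}
David and Semmes proved that uniform rectifiability implies the WCD \cite[Chapter 6]{DS1}, and they
obtained the converse for $n=1,2,d-1$ \cite[Chapter III.5]{DS2}. The remaining cases were settled
by Tolsa \cite{To}. The purpose of this paper is to give a simpler proof of his result.

\begin{theorem}[Tolsa]\label{teomain}
Let $0<n<d$. Every $n$-dimensional AD-regular measure in $\R^d$ with the WCD is uniformly
rectifiable. Hence the two properties are equivalent for AD-regular measures.
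\end{theorem}

We keep the plan of \cite{To}. As observed in \cite{DS2}, the WCD makes $\mu$ resemble a uniform
measure in most balls. One shows that such balls contain almost flat balls of comparable size and
that flatness is inherited by smaller scales, and one concludes with the bilateral weak geometric
lemma. The simplification is in the following three points.

First, the almost flat balls are found in \cite{To} by touching point estimates for the Riesz
transforms of $\mu$ and of its projections. We just blow up at a regular point of a quadric
(Lemma \ref{lemballs}). The quadric comes from \cite{Pr,KoP}, and lowering the dimension by
repeated blow-ups is an idea of Marstrand \cite{Ma}; see also \cite{KiP}.

Second, the inheritance of flatness rests on Preiss' rigidity theorem, which is the deep part of
the argument and is quoted in \cite{To}. Its original proof develops asymptotic expansions for
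Gaussian moments, and the uniqueness and conicality of tangent measures at infinity (see
\cite[Chapters 7--9]{DeL}). Recently Pigati \cite{Pi} gave a simpler proof that a uniform measure
with a flat blow-down is flat, valid for a wider class of measures. It uses an anisotropic
blow-down, an interpolation estimate for the projected density, and a heat semigroup and Sobolev
compactness argument for the limiting Young measure. We prove the rigidity we need in Theorem
\ref{teorigid}. Steps 1 and 2 of the proof are due to Preiss, the second being arranged as in
\cite[Lemma 2.3]{Pi}. The anisotropic limit in Step 3 and the final contradiction with a bounded
quadratic polynomial also appear in \cite{Pi}, and the use of a fourth order expansion and of a
trace goes back to \cite{Pr}. The new point is Step 4, where a remark from linear algebra
eliminates all the terms of the expansion which are hard to estimate. What is left is a case of
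equality in Bessel's inequality.

Third, the trees of \cite{To} are replaced by a count of the entries of a chain of cubes into a
single family.

Thus the implication from the WCD to uniform rectifiability is proved here from two quoted
results only, both also used in \cite{To}: the existence of dyadic cubes and the bilateral weak
geometric lemma. With the help of Reifenberg's disk theorem we also recover the second theorem of
\cite{To}, which plays no role in the proof of the first.

\begin{theorem}[Tolsa]\label{teographs}
Every $n$-uniform measure in $\R^d$ has big pieces of Lipschitz graphs.
\end{theorem}


\section{Preliminaries}

\subsection{The $b\beta$ coefficients}

For a non-empty closed set $E\subset\R^d$ and a ball $B=B(x,r)$, put
$$b\beta_E(B)=b\beta_E(x,r)=\frac1r\,\inf_L\Bigl(\sup_{y\in E\cap B}\dist(y,L)+
\sup_{y\in L\cap B}\dist(y,E)\Bigr),$$
where $L$ runs over the affine $n$-planes. Clearly,
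\begin{equation}\label{eqmono}
b\beta_E(x',r')\leq\frac r{r'}\,b\beta_E(x,r)\qquad\mbox{if $B(x',r')\subset B(x,r)$.}
\end{equation}
We write $E_j\to E$ if $\dist(\cdot,E_j)\to\dist(\cdot,E)$ locally uniformly. If also $y_j\to y$,
then testing both sets against the same plane gives
\begin{equation}\label{eqsemi}
\limsup_{j\to\infty}b\beta_{E_j}(y_j,r)\leq2\,b\beta_E(y,2r),\qquad
b\beta_E(y,r)\leq2\liminf_{j\to\infty}b\beta_{E_j}(y_j,2r).
\end{equation}

\subsection{Limits of measures}

Let $\UU$ be the class of $n$-uniform measures with $c_0=1$ whose support contains $0$.
The next two lemmas are standard.

\begin{lemma}\label{lemcomp}
Let $\sigma_j$ be AD-regular measures with a common constant and with supports $E_j\ni0$.
Suppose that $|\sigma_j(B(y,t))-t^n|\leq1/j$ for $y\in E_j\cap B(0,j)$ and $0<t\leq j$.
Then, along a subsequence, $\sigma_j$ converges weakly to some $\sigma\in\UU$ and
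$E_j\to\supp\sigma$.
\end{lemma}

\begin{proof}
The upper regularity bound provides a weak limit $\sigma$. Each $y\in\supp\sigma$ is a limit of
points $y_j\in E_j$ and, by the lower bound, all cluster points of sequences $y_j\in E_j$ lie in
$\supp\sigma$. So $E_j\to\supp\sigma\ni0$. For $y_j\to y$ as above and $0<s<t$, the number
$\sigma(B(y,t))$ lies between the two limits $\lim_j\sigma_j(B(y_j,t\pm s))=(t\pm s)^n$.
Let $s\to0$.
\end{proof}

The lemma applies in particular to the rescalings $r^{-n}\sigma(x+r\,\cdot)$ of a measure
$\sigma\in\UU$, where $x\in\supp\sigma$. Their limits as $r\to0$ or $r\to\infty$ along a sequence
are called blow-ups at $x$ and blow-downs, respectively.

\begin{lemma}\label{lemplane}
If $\sigma\in\UU$ is supported in an $n$-plane $V$, then $\sigma$ is Lebesgue measure on $V$,
normalized to give mass $1$ to the unit ball.
\end{lemma}

\begin{proof}
Call the latter measure $m$. All balls of radius $r$ have $\sigma$-measure at most $(2r)^n$, so
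$\sigma\ll m$. By Lebesgue's differentiation theorem, $\sigma$ is the restriction of $m$ to
$\supp\sigma$. Since $\sigma(B(0,r))=m(B(0,r))$ for all $r$, we get $\sigma=m$.
\end{proof}

\subsection{Dyadic cubes and the bilateral weak geometric lemma}

Let $\mu$ be AD-regular with support $E$. By \cite[Appendix I]{Da}, there are a constant
$c_2\in(0,1)$ and Borel partitions $\DD_k$ of $E$, $k\in\Z$, each refining the previous one, such
that every $Q\in\DD_k$ has a point $z_Q$ with
$$E\cap B(z_Q,c_2\,\ell(Q))\subset Q,\qquad\diam Q\leq\ell(Q):=2^{-k}.$$
So $\mu(Q)\approx\ell(Q)^n$. The elements of these partitions are called cubes. A cube is always
labelled by its generation $k$, and for cubes $P\subset Q$ means that $P$ is $Q$ or one of its
descendants. We set $B_Q=B(z_Q,3\ell(Q))$. A family $\FF$ of cubes is Carleson if
$\sum_{Q\in\FF:\,Q\subset Q_0}\mu(Q)\leq C\mu(Q_0)$ for all cubes $Q_0$.

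\begin{theorem}[{\cite[Theorem I.2.4 and Chapter II.2]{DS2}}]\label{teobwgl}
An AD-regular measure with support $E$ is uniformly rectifiable if, for each $\eta>0$, the cubes
with $b\beta_E(B_Q)>\eta$ form a Carleson family.
\end{theorem}


\section{Uniform measures}

In this section $\sigma\in\UU$ and $\Sigma=\supp\sigma$.

\subsection{A quadric containing the support}

For $R\geq1$, let $Y_R$ be a random vector with law
$$c_n\,R^{-n}e^{-|y|^2/2R^2}\,d\sigma(y).$$
The integral of a radial function centered on $\Sigma$ is the same for $\sigma$ as for a flat
measure. Therefore the normalizing constant $c_n$ depends only on $n$, and $|Y_R|/R$ is distributed
as the norm of a standard Gaussian vector in $\R^n$. In particular,
\begin{equation}\label{eqtrace}
\E|Y_R|^2=nR^2,
\end{equation}
and each exponential moment of $|Y_R|/R$ is finite and independent of $R$. This controls the Taylor
remainders below, and it makes moments converge whenever laws do. For the same reason
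$\int e^{-|y-x|^2/2R^2}d\sigma(y)$ does not depend on $x\in\Sigma$, which means that
\begin{equation}\label{eqexp}
\E\exp\frac{x\cdot Y_R}{R^2}=\exp\frac{|x|^2}{2R^2}\qquad\mbox{for $x\in\Sigma$.}
\end{equation}
Expanding to second order in $1/R$, we find that for each fixed $x\in\Sigma$,
\begin{equation}\label{eqtwo}
2\,x\cdot\E Y_R+\E\,(x\cdot Y_R/R)^2\to|x|^2\qquad\mbox{as $R\to\infty$.}
\end{equation}

\begin{lemma}\label{lemquad}
There are a vector $a\in\spn\Sigma$ and a symmetric positive semidefinite matrix $A$ of trace $n$
such that
\begin{equation}\label{eqquad}
|x|^2-x\cdot Ax=2\,a\cdot x\qquad\mbox{for all $x\in\Sigma$.}
\end{equation}
\end{lemma}

\begin{proof}
The matrices $R^{-2}\,\E[Y_RY_R^T]$ are positive semidefinite with trace $n$, so they are bounded.
The vectors $\E Y_R$ lie in $\spn\Sigma$, so by \eqref{eqtwo} they stay bounded as $R\to\infty$.
Take limits in \eqref{eqtwo} along a sequence for which both converge.
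\end{proof}

\subsection{Existence of a ball with small $b\beta$}

\begin{lemma}\label{lemballs}
For every $\ve>0$ there is a ball $B\subset B(0,\ve)$, centered on $\Sigma$, with
$b\beta_\Sigma(B)<\ve$.
\end{lemma}

\begin{proof}
We use induction on the dimension of $H=\spn\Sigma$. If $\dim H\leq n$, then $\Sigma$ is an
$n$-plane by Lemma \ref{lemplane}. If $\dim H>n$, the equation \eqref{eqquad} cannot hold on all of
$H$, because $A\geq0$ has trace $n$. So some non-zero polynomial on $H$ vanishes on
$\Sigma\cap B(0,\ve)$. Let $f$ be one of least degree. By minimality, $\nabla f(x)\neq0$ at some
$x\in\Sigma\cap B(0,\ve)$.

Take a blow-up at $x$, with support $\Sigma'=\lim_j(\Sigma-x)/r_j$. Then $\Sigma'$ lies in the
hyperplane of $H$ orthogonal to $\nabla f(x)$. By induction, $b\beta_{\Sigma'}(y,2r)<\ve/2$ for some
$y\in\Sigma'$ and $r>0$. Choose $y_j\in(\Sigma-x)/r_j$ tending to $y$. By \eqref{eqsemi}, the ball
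$B(x+r_jy_j,\,r_jr)$ has the required properties for $j$ large.
\end{proof}

\subsection{Flatness at infinity implies flatness}

The following is the form of Preiss' rigidity theorem that we need.

\begin{theorem}\label{teorigid}
Let $\delta_0=1/(10\sqrt n)$. If $b\beta_\Sigma(0,R)<\delta_0$ for some arbitrarily large radii
$R$, then $\Sigma$ is an $n$-plane.
\end{theorem}

\begin{proof}
Let $a$ and $A$ be given by Lemma \ref{lemquad}.

\step{Step 1. $A$ is the orthogonal projection onto an $n$-dimensional subspace $V$.}
Let $\alpha_1\geq\dots\geq\alpha_d\geq0$ be the eigenvalues of $A$, with orthonormal eigenvectors
$e_1,\dots,e_d$. As their sum is $n$, it suffices to show that $\alpha_n\geq1$. Suppose that
$\kappa=1-\alpha_n>0$. From $\alpha_1+(n-1)\alpha_n\leq n$ we get $1-\alpha_i\geq\kappa-n\kappa$
for all $i$, while $1-\alpha_i\geq\kappa$ for $i\geq n$. So, with $F=\spn(e_n,\dots,e_d)$,
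the equation \eqref{eqquad} yields
$$2\,a\cdot x\geq\kappa\,\bigl(|x|^2-n\dist(x,F)^2\bigr)\qquad\mbox{for $x\in\Sigma$.}$$
Take $R$ with $b\beta_\Sigma(0,R)<\delta_0$ and an $n$-plane $L$ which witnesses this. Since
$\dim F=d-n+1$, some unit vector $e\in F$ is parallel to $L$. There is $q\in L$ with
$|q|<\delta_0R$, and there is $x\in\Sigma$ within $\delta_0R$ of $q+Re/2$. Then
$\dist(x,F)\leq R/(5\sqrt n)$ and $3R/10\leq|x|\leq R$. Hence $2|a|R\geq\kappa R^2/20$, which is
false for $R$ large.

\step{Step 2. $\Sigma$ lies on a cylinder.}
Write $x=p+w$, with $p\in V$ and $w\in V^\perp$. Now \eqref{eqquad} reads $|w|^2=2\,a\cdot x$ on
$\Sigma$. Thus every blow-down of $\sigma$ is supported in $V$. By Lemmas \ref{lemcomp} and
\ref{lemplane}, $Y_R/R$ converges in law, as $R\to\infty$, to a standard Gaussian vector $Z$ of $V$.
Since $a\cdot Y_R\geq0$, we have $a\cdot Z\geq0$ almost surely, and so $a\in V^\perp$. Therefore
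\begin{equation}\label{eqcyl}
|w|^2=2\,a\cdot w,\quad\mbox{that is,}\quad|w-a|=|a|,\qquad\mbox{on $\Sigma$.}
\end{equation}
Moreover, \eqref{eqtwo} gives $2\,x\cdot\E Y_R\to|w|^2=2\,x\cdot a$ for $x\in\Sigma$. As $\E Y_R$
and $a$ lie in $\spn\Sigma$, we get $\E Y_R\to a$. By \eqref{eqcyl} and Lemma \ref{lemplane}, it
remains to prove that $a=0$.

\step{Step 3. A limit law.}
Write $Y_R=RZ_R+a+U_R$, with $Z_R\in V$ and $U_R\in V^\perp$. Then $|U_R|=|a|$ and $\E U_R\to0$.
Differentiating the density of $Y_R$, we see that $g(R)=\E[a\cdot U_R]$ satisfies
$$R\,g'(R)=\E\bigl[(a\cdot U_R)\,(|Y_R/R|^2-n)\bigr].$$
Since $g(R)\to0$, the mean value theorem provides a sequence $R\to\infty$ along which
$Rg'(R)\to0$. From now on $R$ runs through a subsequence of it along which $(Z_R,U_R)$ converges in
law, to $(Z,U)$, say. Then
\begin{equation}\label{eqlaw}
|U|=|a|,\qquad\E U=0,\qquad\E\bigl[(a\cdot U)\,|Z|^2\bigr]=0.
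\end{equation}
Using orthonormal coordinates in $V$, set $v_{ik}=\E[Z^iZ^k\,U]\in V^\perp$ for $1\leq i,k\leq n$.

\step{Step 4. We have $\sum_{i,k}|v_{ik}|^2=2|a|^2$.}
For $x=p+w$, put $\xi=p\cdot Z_R$ and $\zeta=w\cdot U_R$. By \eqref{eqcyl}, the identity
\eqref{eqexp} becomes
$$\E\exp\Bigl(\frac\xi R+\frac\zeta{R^2}\Bigr)=\exp\frac{|p|^2}{2R^2}
\qquad\mbox{for $x\in\Sigma$.}$$
Expand both sides to fourth order in $1/R$ and multiply by $2R^4$. This shows that
$$f_R(x):=\E\Bigl[2R^3\xi+R^2\bigl(2\zeta+\xi^2-|p|^2\bigr)+R\bigl(2\xi\zeta+\tfrac13\xi^3\bigr)
+\zeta^2+\xi^2\zeta\Bigr]$$
equals $\frac14|p|^4-\frac1{12}\E\xi^4+O(1/R)$ for each fixed $x\in\Sigma$. Since
$\E\xi^4\to3|p|^4$, the polynomials $f_R$, which have degree at most $3$, tend to $0$ at every
point of $\Sigma$.

For any polynomial $f$ of degree at most $3$ in $\R^d$, let $f^{(k)}(p,w)$ be the part of $f$ which
is homogeneous of degree $k$ in $p$, and define
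$$\Phi(f)=\E\,f^{(2)}(Z,a+U).$$
We claim that $\Phi(f)=0$ if $f$ vanishes on $\Sigma$. Indeed, in that case
$$0=f(Y_R)=\sum_{k=0}^3R^k\,f^{(k)}(Z_R,a+U_R).$$
Note that $f^{(3)}$ depends only on $p$. Dividing by $R^3$ and letting $R\to\infty$, we get
$f^{(3)}(Z)=0$ almost surely, so $f^{(3)}$ is the zero polynomial. Dividing then by $R^2$ and
taking expectations, we get $\Phi(f)=0$.

Since we are in a finite dimensional space, the claim implies that the linear functional $\Phi$ is
a finite linear combination of evaluations at points of $\Sigma$. Consequently, $\Phi(f_R)\to0$.
On the other hand,
$$f_R^{(2)}(p,w)=R^2\bigl(\E(p\cdot Z_R)^2-|p|^2\bigr)+w\cdot\E\bigl[(p\cdot Z_R)^2\,U_R\bigr],$$
and so
$$\Phi(f_R)=R^2\bigl(\E|Z_R|^2-n\bigr)+\sum_{i,k}(\delta_{ik}\,a+v_{ik})\cdot
\E\bigl[Z_R^iZ_R^k\,U_R\bigr].$$
By \eqref{eqtrace}, the first term equals $-\E|a+U_R|^2$, which tends to $-2|a|^2$. The sum tends to
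$\E[(a\cdot U)|Z|^2]+\sum_{i,k}|v_{ik}|^2$. In view of \eqref{eqlaw}, Step 4 is complete.

\step{Step 5. Equality in Bessel's inequality.}
Consider the polynomial map $h(p)=\frac12\sum_{i,k}(p^ip^k-\delta_{ik})\,v_{ik}$. The covariance of
$Z^iZ^k$ and $Z^lZ^m$ is $\delta_{il}\delta_{km}+\delta_{im}\delta_{kl}$, and $\E U=0$. Hence
$$\E|h(Z)|^2=\E[h(Z)\cdot U]=\frac12\sum_{i,k}|v_{ik}|^2=|a|^2=\E|U|^2.$$
It follows that $\E|h(Z)-U|^2=0$, and thus $|h|=|a|$ on all of $V$. A bounded polynomial is
constant, so all the $v_{ik}$ vanish. By Step 4, $a=0$.
\end{proof}


\section{Weak constant density implies uniform rectifiability}

Let $\mu$ be an AD-regular measure with support $E$ which satisfies \eqref{eqwcd}. For an integer
$j\geq1$, we call a cube $Q$ \emph{$j$-good} if some measure $\sigma$ with support $E$, AD-regular
with constant $c_1'$, satisfies
$$|\sigma(B(y,t))-t^n|\leq\frac{\ell(Q)^n}j\qquad
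\mbox{for $y\in E\cap B(z_Q,j\ell(Q))$, $0<t\leq j\ell(Q)$.}$$
This condition becomes stronger as $j$ grows. If $Q_j$ is $j$-good for each $j$, then by Lemma
\ref{lemcomp}, along a subsequence,
\begin{equation}\label{eqlimit}
E_j:=\frac{E-z_{Q_j}}{\ell(Q_j)}\to\Sigma,\qquad\mbox{where $\Sigma$ is the support of a measure
in $\UU$.}
\end{equation}

\begin{lemma}\label{lembad}
For each $j$, the cubes which are not $j$-good form a Carleson family.
\end{lemma}

\begin{proof}
Let $\ve=j^{-1}(2j+2)^{-n}$ and $W_Q=Q\times[(j+1)\ell(Q),\,(2j+2)\ell(Q))$. If $W_Q$ meets
$G(c_1',\ve)$, then $Q$ is $j$-good. The sets $W_Q$ are pairwise disjoint and have
$d\mu\,dr/r$-measure $\mu(Q)\log2$. To sum over $Q\subset Q_0$, apply \eqref{eqwcd} with
$x=z_{Q_0}$ and $R=(2j+2)\ell(Q_0)$.
\end{proof}

Fix $0<\eta<\delta_0/3$, and call $Q$ \emph{flat} if $b\beta_E(B_Q)\leq\eta$. The compactness
argument in the next lemma is that of \cite[Lemma 4.5]{PTT} and \cite[Lemma 3.6]{To}, applied
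directly to $E$.

\begin{lemma}\label{lemkeep}
There is $N\geq1$ such that every $N$-good cube whose $N$ nearest ancestors are flat is itself flat.
\end{lemma}

\begin{proof}
Otherwise, take a counterexample $Q_j$ for each $N=j$, and pass to the limit \eqref{eqlimit}. After
rescaling, the ball associated with the $k$-th ancestor of $Q_j$ has radius $3\cdot2^k$ and
contains $B(0,2^{k+1})$. So $b\beta_{E_j}(0,2^{k+1})\leq3\eta/2$ for $1\leq k\leq j$, by
\eqref{eqmono}. By \eqref{eqsemi}, $b\beta_\Sigma(0,2^k)\leq3\eta<\delta_0$ for all $k\geq1$. Theorem
\ref{teorigid} shows that $\Sigma$ is an $n$-plane. Then
$b\beta_E(B_{Q_j})=b\beta_{E_j}(0,3)\to0$, although no $Q_j$ is flat.
\end{proof}

Let $\FF$ be the family of the flat cubes whose $N$ nearest ancestors are flat too. By Lemma
\ref{lemkeep},
\begin{equation}\label{eqkeep}
\mbox{an $N$-good cube whose parent is in $\FF$ is also in $\FF$.}
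\end{equation}

\begin{lemma}\label{lemfind}
There is $K\geq N$ such that every $K$-good cube $Q$ contains a cube $P\in\FF$ with
$\ell(P)\geq2^{-K}\ell(Q)$.
\end{lemma}

\begin{proof}
Otherwise, take a counterexample $Q_j$ for each $K=j\geq N$, and pass to the limit
\eqref{eqlimit}. We rescale the cubes together with $E$, so that $z_{Q_j}=0$ and $\ell(Q_j)=1$.
Let $B(y,r)$ be the ball given by Lemma \ref{lemballs} for $\ve=\min(c_2,2^{-N-3}\eta)$, and choose
$y_j\in E_j$ tending to $y$. For $j$ large we have $y_j\in Q_j$ and, by \eqref{eqsemi},
$b\beta_{E_j}(y_j,r/2)<2\ve$.

Fix the integer $m>0$ with $r/16<2^{N-m}\leq r/8$, and let $P_j\subset Q_j$ be the cube with
$\ell(P_j)=2^{-m}$ which contains $y_j$. If $P$ is $P_j$ or one of its $N$ nearest ancestors, then
$B_P\subset B(y_j,r/2)$ and $\ell(P)>2^{-N-4}r$. By \eqref{eqmono},
$b\beta_{E_j}(B_P)\leq2^{N+3}\ve\leq\eta$. Thus $P_j\in\FF$ for $j$ large, which is a contradiction
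once $j\geq m$.
\end{proof}

Nothing changes in the last two proofs if $\mu$ varies with $j$. So $N$ and $K$ can be taken to
depend only on $\eta$, $n$, $d$, $c_1'$ and $c_2$.

\begin{proof}[\bf Proof of Theorem \ref{teomain}]
Let $\BB$ be the Carleson family of the cubes which are not $K$-good, and let $\EE$ be the family
of the cubes in $\FF$ whose parent is not in $\FF$.

Fix a cube $Q_0$ and a point $x\in Q_0$, and go down the chain of the cubes $Q\subset Q_0$ which
contain $x$. Between two cubes of $\EE$ the chain must leave $\FF$, and by \eqref{eqkeep} it can do
so only at a cube of $\BB$. Hence
$$\sum_{P\in\EE:\,P\subset Q_0}\chi_P(x)\leq1+\sum_{Q\in\BB:\,Q\subset Q_0}\chi_Q(x).$$
Integrating over $Q_0$, we deduce that $\EE$ is a Carleson family.

Now let $Q\notin\FF\cup\BB$. By Lemma \ref{lemfind}, some chain going down from $Q$ reaches $\FF$ in
at most $K$ steps. Its first cube in $\FF$ is a cube $P(Q)\in\EE$, and $\mu(Q)\leq C\mu(P(Q))$.
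Each $P\in\EE$ arises from at most $K$ cubes $Q$. Therefore
$$\sum_{Q\notin\FF:\,Q\subset Q_0}\mu(Q)\leq\sum_{Q\in\BB:\,Q\subset Q_0}\mu(Q)+
CK\sum_{P\in\EE:\,P\subset Q_0}\mu(P)\leq C'\mu(Q_0).$$
All cubes in $\FF$ are flat, so the cubes with $b\beta_E(B_Q)>\eta$ form a Carleson family. Since
$\eta$ is arbitrarily small, $\mu$ is uniformly rectifiable by Theorem \ref{teobwgl}. The opposite
implication is the result of \cite[Chapter 6]{DS1} recalled in the introduction.
\end{proof}


\section{Uniform measures have big pieces of Lipschitz graphs}

We use Reifenberg's theorem \cite{Re} in the following form (see \cite[Theorem 1.1]{DT}; the
planes there pass through the centers of the balls, which only affects $\ve$). For $0<\tau<1/10$
there is $\ve>0$ such that, if $E$ is closed, $0\in E$, and
\begin{equation}\label{eqreif}
b\beta_E(y,t)\leq\ve\qquad\mbox{for $y\in E\cap B(0,10)$, $0<t\leq20$,}
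\end{equation}
then there are an $n$-plane $L\ni0$ and a continuous map $g:\R^d\to\R^d$ with $|g(x)-x|\leq\tau$
for all $x$ and $E\cap B(0,1)=g(L)\cap B(0,1)$. The rest is the maximal function argument familiar
from the Lipschitz approximation of minimal surfaces.

\begin{proof}[\bf Proof of Theorem \ref{teographs}]
Let $\mu$ be $n$-uniform with $c_0=1$ and support $E$. Fix a small $\tau=\tau(n)$, the
corresponding $\ve$, and $\eta<\min(\ve,\delta_0)/3$. All cubes are $j$-good for all $j$, with
$c_1'=1$. By Lemma \ref{lemfind} and \eqref{eqkeep}, any ball centered on $E$ contains a cube $P$
of comparable size all of whose subcubes are flat. By \eqref{eqmono}, $b\beta_E(y,t)\leq3\eta$ for
$y\in P$ and $t\leq\ell(P)$. Rescaling $B(z_P,c_2\ell(P))$ to $B(0,20)$, we obtain
\eqref{eqreif}, and it suffices to find a big piece of a Lipschitz graph in $B(0,1)$.

Let $\Pi$ be the orthogonal projection onto $L$, let $\nu$ be the image under $\Pi$ of the
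restriction of $\mu$ to $B(0,1)$, and let $m$ be Lebesgue measure on $L$, normalized as in Lemma
\ref{lemplane}. Put $D=L\cap B(0,1/2)$. For $p\in D$, the map $q\mapsto p+q-\Pi g(q)$ has a fixed
point in $L\cap\bar B(p,\tau)$ by Brouwer's theorem, so $p\in\Pi(E\cap B(0,3/4))$. Hence
$\nu(B(p,r))\geq r^n$ for $r\leq1/4$, and $\nu\geq m$ on $D$ by differentiation. Also
$\nu(D)\leq(1/2+\tau)^n$, because $E\cap B(0,1)$ is within $\tau$ of $L$. So the restriction $\nu'$
of $\nu-m$ to $D$ is a positive measure of mass at most $C\tau$. If $\tau$ is small, the weak
$(1,1)$ maximal inequality shows that
$$S=\bigl\{p\in L\cap B(0,1/4):\ \nu'(B(p,r))\leq r^n/4\ \mbox{ for all $r>0$}\bigr\}$$
satisfies $m(S)\geq4^{-n}/2$.

Let $x,y$ be distinct points of $\Gamma=E\cap B(0,1)\cap\Pi^{-1}(S)$, let $r=|x-y|/2$, and define
$\kappa$ by $(1+\kappa)^n=3/2$. Suppose that $|\Pi x-\Pi y|\leq\kappa r$. Then
$2r\leq\kappa r+2\tau$, so $(1+\kappa)r\leq2\tau$. The disjoint balls $B(x,r)$ and $B(y,r)$ lie in
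$B(0,1)$ and project into $L\cap B(\Pi x,(1+\kappa)r)\subset D$. This gives
$2r^n\leq\frac54\cdot\frac32\,r^n$, which is false. Thus $|x-y|\leq(2/\kappa)|\Pi x-\Pi y|$ on
$\Gamma$, and by Lipschitz extension $\Gamma$ lies on a Lipschitz graph over $L$ with slope at most
$2/\kappa$. Finally, $\mu(\Gamma)=\nu(S)\geq4^{-n}/2$.
\end{proof}


\end{document}
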